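\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\gf}[1]{\langle\!\langle #1\rangle\!\rangle}
\begin{document}

\begin{center}
{\large\bf Complete integrability of the Bak-Sneppen model:\\
finite ecosystems, joint distributions and local interactions}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The random neighbor Bak-Sneppen model with any finite number $N$ of species,
$K\ge 2$ of which mutate at each step, is solved in quadratures for the time
dependent joint distribution of all barriers. A complete set of principal
variables is constructed. At each step every one of them is multiplied by a
constant, and the nonzero constants are positive and are determined by
explicit polynomials. For an infinite ecosystem, the reduction of the
dynamics to a shift of variables, known for the number of barriers below one
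threshold, is extended to the values of these barriers and to the nearest
neighbor model on every infinite graph of bounded degree.
\end{abstract}

\section{Introduction}

A dynamical system is usually regarded as understood when coordinates have
been found in which its parts move independently. For completely integrable
Hamiltonian systems these are the action-angle variables \cite{FT}. The same
question can be asked about a master equation: is there an invertible change
of variables after which nothing remains to be solved? Pis'mak \cite{P98}
called such variables principal.

He found them for the random neighbor model (RNM) \cite{FSB}, the mean field
version of the Bak-Sneppen model of self-organized criticality (SOC) in
biological evolution \cite{BS}. Let $P_n(t)$ be the probability that $n$
barriers of an infinite ecosystem lie below a threshold $\lambda$ at time
$t$. The result of \cite{P98} is
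\begin{equation}
\sum_n P_n(t)z^n=(1-z)\sum_l \frac{C_l(t)\,z^l}{(1-\lambda+\lambda z)^{Kl}},
\qquad C_l(t+1)=C_{l+1}(t).
\label{old}
\end{equation}
It is restricted in three ways: the ecosystem is infinite, a single threshold
is observed, and the neighbors are random. It was left open whether
(\ref{old}) is a property of SOC or a peculiarity of this model.

The other exact results for the RNM known to us also concern one threshold.
The master equation for $P_n(t)$ was derived in \cite{dB} and solved in
\cite{P95} for $N=\infty$ and in \cite{P97} for finite $N$ and $K=2$. General
$K$ was treated in \cite{LP}, and rigorous limit laws for single order
statistics were obtained in \cite{GKW}. For the local model (LM), stationary
joint distributions were found when only one or two species survive a step
\cite{Sch,ALS}. Recently H\'enard \cite{Hen} determined the infinite volume
limit of the stationary state on $\mathbb Z^d$. The infinite RNM is a kind of
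priority queue. For similar queues, joint generating functions of finitely
many classes go back to Heathcote \cite{Hea}, and the stationary state with a
continuum of priorities was studied in \cite{FS}.

In this paper each of the three restrictions is removed. The main result
concerns the RNM with arbitrary finite $N$ and $K$. We obtain the joint
distribution of all barriers at all times (Section 3) and diagonalize its
evolution (Section 4). To our knowledge even the stationary joint
distribution was not known for general $N$. In Section 5 we extend
(\ref{old}) to the values of the barriers in the infinite RNM and in the
infinite LM, which answers the question of \cite{P98}.

Several tools are borrowed. The expansion in symmetric functions of centered
variables is Hoeffding's \cite{Hoe}. Differentiation with respect to the
threshold underlies Maslov's avalanche equations \cite{Mas}. The expansion in
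Section 5 is the Taylor formula for a right invertible operator \cite{PR}.
The new ingredient that solves the finite system is the identity
(\ref{basic}).

\section{Formulation of the model}

Each of $N$ species carries a barrier $x_i\in[0,1]$. In one step the minimal
barrier and $K-1$ others are deleted, and independent uniform random numbers
take their places. In the RNM the other $K-1$ species form a uniformly chosen
subset. In the LM they are the neighbors of the minimal one on a graph. Until
Section 5 we consider the RNM with $2\le K\le N<\infty$.

A configuration $x$ is an unordered collection of barriers, and an observable
is a bounded measurable symmetric function $f(x)$. We denote by $x_*$ the
minimal barrier and by $x'$ the collection of the other $N-1$. For a
threshold $s$, $n$ is the number of barriers below $s$ and $\chi_s$ is the
indicator of $n=0$.

Let $Wf(x)$ be the mean of $f$ after one step from $x$, and let $\av{f}_t$ be
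the mean of $f$ at time $t$. The master equation $\av f_{t+1}=\av{Wf}_t$ is
equivalent to
\begin{equation}
\gf{(1-uW)f}=\av f_0,\qquad\mbox{where}\quad \gf f=\sum_{t\ge0}u^t\av f_t .
\label{master}
\end{equation}
We shall calculate the generating functional
$$
q(h,u)=\gf{h(x_1)\cdots h(x_N)}
$$
for piecewise $C^1$ functions $h$ on $[0,1]$. Step functions $h$ already
determine the joint distribution of the barriers. The function $q(z,u)$ of
\cite{P98,P97} corresponds to $h=z$ below $\lambda$ and $h=1$ above it.

The probability that $k$ given non-minimal barriers survive a step is
$$
\rho_k=\binom{N-1-k}{K-1}\Big/\binom{N-1}{K-1}\quad(0\le k\le N-K),
\qquad \rho_k=0\quad(k>N-K).
$$
Let $e_k(g)$ and $e'_k(g)$ be the elementary symmetric polynomials of degree
$k$ in the values of a function $g$ on $x$ and on $x'$, with
$e'_{-1}=e'_N=0$. Then
\begin{equation}
e_k(g)=e'_k(g)+g(x_*)e'_{k-1}(g),\qquad
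We_k(g)=\rho_ke'_k(g)\ \ \mbox{if}\ \int_0^1 g=0 .
\label{ek}
\end{equation}
The second equality holds because a monomial containing a new barrier has
zero mean.

\section{Solution of the master equation}

Let us define linear functionals $L_k$ on polynomials in an auxiliary
variable $v$ by
$$
L_k[v^j]=\prod_{i=k}^{k+j-1}(1-u\rho_i),\qquad\mbox{so that}\quad
L_k[vF]=(1-u\rho_k)L_{k+1}[F].
$$
Write a bounded function $\xi$ as $\xi=b+g$, where $b$ is constant and
$\int_0^1g=0$, and put $\xi_v=b+vg$. By (\ref{ek}),
\begin{align*}
(1-uW)\sum_{j=0}^N b^{N-j}L_0[v^j]\,e_j
&=\sum_{j=0}^N b^{N-j}L_0[v^j]\big((1-u\rho_j)e'_j+g(x_*)e'_{j-1}\big)\\
&=(b+g(x_*))\sum_{j=0}^{N-1}b^{N-1-j}L_0[v^{j+1}]\,e'_j .
\end{align*}
This is our basic identity:
\begin{equation}
(1-uW)\,L_0\Big[\prod_{x}\xi_v\Big]=\xi(x_*)\,L_0\Big[v\prod_{x'}\xi_v\Big].
\label{basic}
\end{equation}

For $0\le s\le1$ put $w_-=(1-s)(1-v)$, $w_+=1-s+sv$ and
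$$
\psi_{k,n}(s,u)=L_k\big[w_-^{\,n}w_+^{\,N-k-n}\big]\quad(0\le n\le N-k),
$$
with $\psi_{k,n}=0$ for $n>N-k$. A special role belongs to the polynomials
\begin{equation}
\Delta_k(s,u)=\psi_{k,0}=\sum_{j=0}^{N-k}\binom{N-k}{j}s^j(1-s)^{N-k-j}
\prod_{i=k}^{k+j-1}(1-u\rho_i).
\label{Delta}
\end{equation}
They equal $1$ if $u=0$, if $s=0$, or if $k>N-K$. For the moment we take
$|u|<1/N$ so small that none of them vanishes for $0\le s\le1$, and set
$$
a_{k,n}=\frac{\psi_{k,n}}{\Delta_k},\qquad
\omega_k=(1-u\rho_k)\frac{\Delta_{k+1}}{\Delta_k}.
$$
Since $(1-s)\partial_sw_+=v-w_+$, we have
\begin{equation}
\frac{(N-k)(1-\omega_k)}{1-s}=-\partial_s\ln\Delta_k .
\label{log}
\end{equation}

Call a bounded function $g$ \emph{$s$-centered} if it vanishes on $[0,s)$ and
has zero integral. For such $g$ take $\xi=c\,{\bf 1}_{[s,1]}+g$ in
(\ref{basic}). Then $\xi_v=cw_-$ on $[0,s)$ and $\xi_v=cw_++vg$ on $[s,1]$.
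Comparing the coefficients of $c^{N-k}$ and cancelling $L_0[v^k]$, we get for
$0\le k<N$ the polynomial identity in $u$
\begin{equation}
(1-uW)\big(\psi_{k,n}e_k(g)\big)=\chi_s\big((1-u\rho_k)\Delta_{k+1}e'_k(g)
+\Delta_k\,g(x_*)e'_{k-1}(g)\big).
\label{psi}
\end{equation}
Dividing by $\Delta_k$ and using (\ref{master}) and (\ref{ek}), we obtain
\begin{equation}
\gf{\chi_se_k(g)}-(1-\omega_k)\gf{\chi_se'_k(g)}=\av{a_{k,n}e_k(g)}_0 .
\label{star}
\end{equation}

Suppose that the initial distribution has a continuous symmetric density
$p_0$ on $[0,1]^N$. The density of the $N-K$ survivors $z$ of a step is
$$
N\int_{[0,1]^{K-1}}dy\int_0^{\min(y,z)}p_t(r,y,z)\,dr ,
$$
and $p_{t+1}$ is its average over the choices of $N-K$ arguments. Hence $p_t$
is continuous and $\sup p_t\le N^t\sup p_0$, so that $p=\sum_t u^tp_t$ is
continuous.

Let us introduce the Lipschitz function $\bar h$ and the $s$-centered
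function $g_s$,
$$
\bar h(s)=\frac1{1-s}\int_s^1h(r)\,dr,\qquad
g_s=(h-\bar h(s))\,{\bf 1}_{[s,1]},
$$
and the unknowns
$$
B_k(s)=\gf{\chi_se'_k(g_s)},\qquad
G_k(s)=N\int_{[s,1]^{N-1}}p(s,z)\,e_k(g_s)\,dz .
$$
In integrals over $z$, the quantities $e_k$ and $n$ refer to the $N-1$
barriers $z$. The function $B_k$ depends on $s$ through the condition
$x_*\ge s$ and through the constant $\bar h(s)$. It is Lipschitz, $B_k(1)=0$,
and since $\partial_ce'_k(h-c)=-(N-k)e'_{k-1}(h-c)$, almost everywhere
\begin{equation}
\partial_sB_k=-G_k-(N-k)B_{k-1}\,\partial_s\bar h .
\label{dB}
\end{equation}

A second relation between $B_k$ and $G_k$ follows from (\ref{star}). Let
$1\le k\le N-K$. We write (\ref{star}) for $k+1$ and $g=g_s+\epsilon\eta$,
where
$$
\eta=\delta^{-1}{\bf 1}_{[s,s+\delta)}-(1-s)^{-1}{\bf 1}_{[s,1]},
$$
differentiate at $\epsilon=0$, and let $\delta\to0$. The first term of $\eta$
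contributes $G_k$ to $\gf{\chi_se_{k+1}}$. Its contribution to
$\gf{\chi_se'_{k+1}}$ is $O(\delta)$, because there both the minimum and
another barrier must lie in $[s,s+\delta)$. The second term of $\eta$ turns
$e_{k+1}$ into $-(N-k-n)e_k/(1-s)$, and $\chi_se'_{k+1}$ into
$-(N-k-1)\chi_se'_k/(1-s)$. Thus
\begin{multline*}
G_k-\frac{N-k}{1-s}\gf{\chi_se_k(g_s)}
+\frac{(N-k-1)(1-\omega_{k+1})}{1-s}B_k\\
=N\int_{[0,1]^{N-1}}p_0(s,z)\,a_{k+1,n}e_k(g_s)\,dz
-\frac{\av{(N-k-n)a_{k+1,n}e_k(g_s)}_0}{1-s}.
\end{multline*}
Eliminating $\gf{\chi_se_k(g_s)}$ by (\ref{star}) and applying (\ref{log}) to
$k$ and $k+1$, we find
\begin{equation}
G_k=B_k\,\partial_s\ln\omega_k+\sigma_k ,
\label{G}
\end{equation}
where $\sigma_k$ is given by the initial data:
\begin{align*}
\sigma_k(s)={}&N\int_{[0,1]^{N-1}}p_0(s,z)\,a_{k+1,n}e_k(g_s)\,dz\\
&+\frac1{1-s}\big\langle\big((N-k)a_{k,n}-(N-k-n)a_{k+1,n}\big)
e_k(g_s)\big\rangle_0 .
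\end{align*}
This function is bounded, since $e_k(g_s)\ne0$ requires a barrier in $[s,1]$,
which has probability $O(1-s)$.

By (\ref{dB}) and (\ref{G}), $\omega_k$ is an integrating factor for $B_k$.
The function $B_0$ is given directly by (\ref{star}) with $k=0$. Therefore
\begin{equation}
\begin{aligned}
B_0(s)&=\frac{\av{\psi_{0,n}}_0}{(1-u)\Delta_1(s,u)},\\
B_k(s)&=\frac{\Delta_k(s,u)}{\Delta_{k+1}(s,u)}\int_s^1
\frac{\Delta_{k+1}(r,u)}{\Delta_k(r,u)}
\Big(\sigma_k(r)\,dr+(N-k)B_{k-1}(r)\,d\bar h(r)\Big).
\end{aligned}
\label{B}
\end{equation}
Finally, $\prod_x h=\sum_k\bar h(0)^{N-k}e_k(g_0)$, so (\ref{master}) and
(\ref{ek}) give
\begin{equation}
q(h,u)=\Big\langle\prod_x h\Big\rangle_0
+u\sum_{k=0}^{N-K}\rho_k\,\bar h(0)^{N-k}B_k(0).
\label{sol}
\end{equation}
\emph{Formulas (\ref{B}) and (\ref{sol}) solve the master equation for the
joint distribution of all barriers, for all $2\le K\le N$ and every
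continuous initial density, by $N-K$ successive quadratures.}

The result is simplest for the usual initial state of independent uniform
barriers. There $e_k(g_s)$ has zero mean for given $n$, so $\sigma_k=0$ for
$k\ge1$. Also $\av{\psi_{0,n}}_0=L_0[(sw_-+(1-s)w_+)^N]=(1-s)^N$. Iteration
of (\ref{B}) yields
\begin{equation}
q(h,u)=\bar h(0)^N+\frac{u}{1-u}\Psi(h,u),
\label{unif}
\end{equation}
\begin{equation}
\Psi(h,u)=\sum_{k=0}^{N-K}\frac{\rho_k\,(N-1)!}{(N-1-k)!}\,\bar h(0)^{N-k}
\!\!\int\limits_{0<s_k<\dots<s_1<1}\,\prod_{i=1}^k
\Gamma_i(s_i,u)\,d\bar h(s_i),
\label{Psi}
\end{equation}
where the integral is $1$ for $k=0$ and
$$
\Gamma_1=\frac{(1-s)^N\Delta_2}{\Delta_1^2},\qquad
\Gamma_i=\frac{\Delta_{i-1}\Delta_{i+1}}{\Delta_i^2}\quad(i\ge2).
$$

\section{Principal representation for finite ecosystem}

We assume $N>K$, the case $N=K$ being trivial. We first study the matrices
from which $W$ will be assembled.

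Let $0<s<1$, $1\le k\le N$ and $M=N-k$. If $M\ge K$, take the transition
matrix of the number $n\in\{0,\dots,M\}$ in the RNM with $M$ species, replace
its row $n=0$ by zeros, and multiply by $\rho_k$. We call the result
$V_k(s)$. If $M<K$, then $V_k(s)$ is the zero matrix of order $M+1$.

Let $M\ge K$. Then $V_k=\rho_kDA$, where $D$ describes the deletion of $K$
barriers and $A$ the addition of $K$ new ones. The deletion or addition of
one barrier is a nonnegative bidiagonal matrix. By the Cauchy-Binet formula,
all minors of $D$, of $A$, and of the square matrix $AD$ with indices
$0,\dots,M-K$ are nonnegative.

The columns $K,\dots,M$ of $A$ form a triangular matrix with positive
diagonal, and so do the rows $K,\dots,M$ of $D$. Hence $\det AD>0$. The
entries $(AD)_{i,i+1}$ and $(AD)_{i,i-1}$ are positive: one can add two new
barriers below $s$, or none, and then delete the minimum and $K-1$ barriers
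above $s$. We now use the theorem of Gantmacher and Krein \cite{GK}: a
nonsingular matrix with nonnegative minors, whose entries just above and
below the diagonal are positive, has distinct positive eigenvalues. Thus
$V_k$ has $M-K+1$ distinct positive eigenvalues. Its rank is at most $M-K+1$,
so it is diagonalizable. Its row sums show that the eigenvalues do not exceed
$\rho_k$.

To find them, apply (\ref{psi}) with $k=0$ to the system of $M$ species, with
$u\rho_k$ in place of $u$. The survival probabilities of that system are
$\rho_{k+i}/\rho_k$. Hence the vector $\psi=(\psi_{k,n})_{n=0}^M$ satisfies
$$
(1-uV_k)\psi=(\Delta_k,0,\dots,0)^{\top}.
$$
This vector never vanishes, because the $w_-^nw_+^{M-n}$ span the polynomials
of degree at most $M$ and $L_k[1]=1$. So for each zero $u_0$ of $\Delta_k$,
the number $1/u_0$ is an eigenvalue. At a multiple zero, differentiation
would give $(1-u_0V_k)\partial_u\psi=\psi/u_0$, which is impossible for a
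diagonalizable matrix. By (\ref{Delta}) the degree of $\Delta_k$ in $u$ is
exactly $M-K+1$. Consequently
\begin{equation}
\det(1-uV_k(s))=\Delta_k(s,u),
\label{block}
\end{equation}
and the zeros of $\Delta_k$ are simple and lie in $[1/\rho_k,\infty)$. For
$M<K$ both sides of (\ref{block}) equal $1$.

Now we fix thresholds $0<s_1<\dots<s_m<s_{m+1}=1$. Let $F_j$ be the space of
observables that depend only on the numbers of barriers in the cells
$$
[0,s_j),\ [s_j,s_{j+1}),\ \dots,\ [s_m,1].
$$
These numbers determine the cell of the minimum. Hence the spaces
$F_1\supset\dots\supset F_{m+1}$ are invariant under $W$. The last one
consists of the constants.

For $f\in F_j$ and a collection $z$ of $N-1$ barriers put
$$
\nabla f(z)=f(z,a)-f(z,b),\qquad a<s_j\le b<s_{j+1}.
$$
The kernel of $\nabla$ is $F_{j+1}$. By comparison of dimensions, $\nabla$
identifies $F_j/F_{j+1}$ with the analog $F'_j$ of $F_j$ for $N-1$ species.

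If $z$ has no barrier below $s_j$, choose $b=s_j$. Then $a$ and $b$ are
deleted as minima, and $\nabla Wf(z)=0$. Otherwise choose $a>\min z$. The
additional barrier then survives with probability $\rho_1$, and in this case
$z$ makes a step of the RNM with $N-1$ species. If it does not survive, the
two outcomes coincide. Denoting by $W'$ the operator for $N-1$ species, we
have
$$
\nabla W=\widetilde W\nabla,\qquad \widetilde W=\rho_1(1-\chi_{s_j})W'.
$$

The functions of one barrier that are constant on the cells form a space
$H_0\oplus H$. Here $H_0$ is spanned by the indicators of $[0,s_j)$ and
$[s_j,1]$, and $H$ consists of the $s_j$-centered functions, so that
$\dim H=m-j$. Accordingly
$$
F'_j={\rm Sym}^{N-1}(H_0\oplus H)
=\bigoplus_{k=1}^N{\rm Sym}^{k-1}H\otimes{\rm Sym}^{N-k}H_0 .
$$
The $k$-th summand is spanned by the products $e_{k-1}(g)\phi(n)$, where
$g\in H$ and $\phi$ is a function on $\{0,\dots,N-k\}$.

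Let us apply $\widetilde W$ to such a product at a configuration with
$n\ge1$. A monomial containing a new barrier has zero mean even with the
factor $\phi(n)$, since $n$ does not change while this barrier runs over
$[s_j,1]$. A nonzero monomial in $k-1$ old barriers does not contain the
minimum, so it survives with probability $\rho_k/\rho_1$. Given this, the
other $N-k$ barriers make a step of the RNM. Therefore
$$
\widetilde W\big(e_{k-1}(g)\phi\big)=e_{k-1}(g)\,V_k(s_j)\phi ,
$$
and at $n=0$ both sides vanish.

Let $d(i,l)$ be the number of monomials of degree $l$ in $i$ variables, with
$d(0,0)=1$. We have shown that $W$ acts on $F_j/F_{j+1}$ as the direct sum of
the matrices $V_k(s_j)$, each taken $d(m-j,k-1)$ times. By (\ref{block}),
\emph{for arbitrary thresholds the spectrum is real and nonnegative, and}
\begin{equation}
\det(1-uW|_{F_1})=(1-u)\prod_{j=1}^m\prod_{k=1}^{N-K}
\Delta_k(s_j,u)^{d(m-j,\,k-1)} .
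\label{det}
\end{equation}
For example, if $N=3$ and $K=2$, the nonzero eigenvalues are $1$ and
$s_j-s_j^2/2$.

The degree of (\ref{det}) is
$$
1+\sum_{j=1}^m\sum_{k=1}^{N-K}d(m-j,k-1)(N-K-k+1)
=1+\sum_{j=1}^md(m-j+2,N-K-1),
$$
which equals $d(m+1,N-K)$. This number also bounds the rank of $W$ on $F_1$,
because $Wf$ is determined by the average of $f$ over $K$ of its arguments.
So the eigenvalue $0$ has no nontrivial Jordan blocks.

Call a set of thresholds \emph{generic} if the polynomials
$\prod_{k\ge1}\Delta_k(s,\cdot)$ belonging to its different members have no
common zeros. A given threshold excludes only finitely many others, since for
fixed $u$ the polynomial $\Delta_k(\cdot,u)$ equals $1$ at $s=0$. For generic
thresholds each nonzero eigenvalue occurs in just one of the spaces
$F_j/F_{j+1}$, $F_{m+1}$, and there $W$ is diagonalizable. Hence $W$ is
diagonalizable on $F_1$.

By choosing thresholds one after another we obtain a generic sequence that is
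dense in $(0,1)$. When a threshold is added, the old space $F_1$ is an
invariant subspace of the new one, so its basis of eigenfunctions can be
extended. This gives linearly independent eigenfunctions $f_1,f_2,\dots$
spanning all these spaces. Their means $C_l(t)=\av{f_l}_t$ determine the
joint law of the numbers of barriers below a dense set of thresholds, and
thus the law of the configuration.

We have arrived at the principal representation. \emph{For every finite RNM
and every initial distribution, the variables $C_l(t)$ determine the joint
distribution of all barriers and evolve by}
\begin{equation}
C_l(t+1)=\theta_l\,C_l(t).
\label{diag}
\end{equation}
\emph{One multiplier $\theta_l$ is $1$. Each of the others is either $0$ or
the reciprocal of a zero of some $\Delta_k(s,\cdot)$, where $1\le k\le N-K$
and $s$ is one of the thresholds.}

The change of variables can be read from Section 3. Put
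$\rho=\rho_1=(N-K)/(N-1)$. For $k\ge1$ and $u\notin[1/\rho,\infty)$ the
polynomials $\Delta_k$ do not vanish on $0\le s\le1$; at the end points this
is seen from (\ref{Delta}). So (\ref{B}) and (\ref{sol}) continue $(1-u)q$
analytically to the plane cut along $[1/\rho,\infty)$. If $h$ is a step
function with generic thresholds and $\theta\ne0$, the limit
$$
\lim_{u\to1/\theta,\ {\rm Im}\,u\ne0}(1-\theta u)\,q(h,u)
$$
is the initial mean of the component of $\prod_xh$ with eigenvalue $\theta$.
Such products span $F_1$, and any cell probabilities can be realized by a
continuous density. Hence these limits span all the variables with nonzero
multipliers.

In particular, $\theta=1$ gives the stationary state. The terms with
$\sigma_k$ are regular at $u=1$. Moreover $\psi_{0,n}(s,1)=(1-s)^N$, because
$L_0[F]=F(0)$ at $u=1$. The residue at $u=1$ is therefore the same as in
(\ref{unif}). \emph{For every continuous initial density and every piecewise
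$C^1$ function $h$,}
\begin{equation}
\av{h(x_1)\cdots h(x_N)}_t=\Psi(h,1)+O(\gamma^t)
\quad\mbox{\emph{for each}}\ \gamma>\frac{N-K}{N-1}.
\label{stat}
\end{equation}

\section{Principal representation for infinite ecosystem}

Let us fix $0<\lambda<1$ and $K\ge1$, and call the barriers in $(0,\lambda)$
active. A configuration now consists of a finite number $n$ of active
barriers with their values.

In the infinite RNM a step deletes the minimal active barrier, if there is
one, and adds those of $K$ new numbers that are active. In the LM the species
occupy the numbered sites of a countably infinite graph, and a configuration
also records the positions of the active barriers. The neighborhood of a
site, including the site itself, is assumed to have at most $K$ elements. A
step renews the neighborhood of the minimal barrier, ties being resolved by
the numbering. If $n=0$, the neighborhood of a fixed site is renewed, which
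starts the next avalanche.

Let $X$ be the space of sequences $\mu=(\mu_n)$, where $\mu_n$ is a complex
measure on configurations with $n$ active barriers, such that
$$
\|\mu\|_r=\sum_n r^n|\mu_n|<\infty\quad\mbox{for some}\ 0<r\le1 .
$$
Here $|\mu_n|$ is the total variation. This space contains all probability
distributions, and it corresponds to the generating functions analytic at
$z=0$ used in (\ref{old}). The master equation has the form
$\mu(t+1)=T\mu(t)$. A step changes $n$ by at most $K$, so
$\|T\|_r\le r^{-K}$.

Let $J$ be the operator that adds one barrier, distributed uniformly between
$0$ and the present minimum (between $0$ and $\lambda$ if $n=0$). In the LM
it is put on the first site whose neighborhood contains no active barrier.
Such a site exists because the graph is infinite and of bounded degree. The
step following $J$ deletes the added barrier and touches no other active one.
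Hence
$$
TJ=b+U ,
$$
where $b$ is multiplication by the probability that no new active barrier
appears, and $U$ increases $n$. We have $b\ge b_0=(1-\lambda)^K$ and
$\|U\|_r\le r$. For $r\le b_0/2$ the Neumann series for $(TJ)^{-1}$
converges, and the operator $S=J(TJ)^{-1}$ satisfies
$$
TS=1,\qquad \|S\|_r\le 2r/b_0 .
$$
Moreover, $S$ increases $n$ by at least one.

We define the new variables and the backward transformation by
\begin{equation}
C_l=(1-ST)T^l\mu,\qquad \mu=\sum_{l\ge0}S^lC_l .
\label{taylor}
\end{equation}
Call a sequence $(c_l)$ admissible if $Tc_l=0$ and $\|c_l\|_r\le c^{\,l+1}$
for all $l$, with some $r$ and $c$. The sequence $(C_l)$ is admissible, by
$TS=1$ and the norm estimates. Also
$$
\sum_{l<i}S^lC_l=\mu-S^iT^i\mu ,
$$
and the last term vanishes on configurations with $n<i$. So $\mu$ is
recovered from the $C_l$ as stated.

Conversely, for any admissible sequence the series $\mu=\sum_l S^lc_l$
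converges in $\|\cdot\|_r$ for small enough $r$. It gives
$T^i\mu=\sum_{l\ge i}S^{l-i}c_l$, and hence $C_i=c_i$.

Thus, \emph{for the infinite RNM and for the LM on any infinite graph of
bounded degree, (\ref{taylor}) is a linear bijection between $X$ and the
admissible sequences, and it turns the master equation into}
\begin{equation}
C_l(t+1)=C_{l+1}(t).
\label{shift}
\end{equation}
No finite ecosystem has such a representation. There $X$ consists of finite
measures and $T$ does not increase the total variation, whereas a sequence
$c_l=2^lc_0$ would give $T\mu=2\mu$.

If in the RNM only the number $n$ is recorded, then $J$ and $S$ multiply the
generating function by $z$ and by $z/(1-\lambda+\lambda z)^K$, and
$C_l(t)=(1-z)P_0(t+l)$. In this case (\ref{taylor}) reduces to (\ref{old}).

For the RNM a closed formula exists also when the values are kept. Let $R$ be
the deletion of the minimum. Since $RJ=1$, we have $T=(TJ)R$ and $ST=JR$, so
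$$
\sum_lu^lC_l=(1-JR)\sum_lu^lT^l\mu .
$$
It remains to find the generating functional $q(h,u)=\gf{\prod h}$ of the
last sum, the product being taken over the active barriers. We suppose that
initially their number is bounded and their densities are continuous on the
closed cubes, and we work with power series in $u$. Put
$Q(h)=\av{\prod h}_0$, and let $Q_x(h)$ be its variational derivative with
respect to $h(x)$. Define the series $\alpha_s$, $y_s$ and $\kappa_s$ by
$$
\alpha_s=uy_s^K,\qquad y_s=1-\lambda+s\alpha_s+\int_s^\lambda h,\qquad
\kappa_s=\frac{Kuy_s^{K-1}}{1-Ksuy_s^{K-1}} .
$$
Let $h_s$ equal $\alpha_s$ on $(0,s)$ and $h$ on $[s,\lambda)$, and let
$\prod'$ omit the minimum, if there is one. Then
$uW\prod h_s=\alpha_s\prod'h_s$, and this equals $\prod h_s$ unless
$\chi_s=1$. By (\ref{master}),
$$
\gf{\chi_s{\textstyle\prod} h}-\alpha_sB(s)=Q(h_s),\qquad
B(s)=\gf{\chi_s{\textstyle\prod'}h}.
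$$
We vary $h$ in the direction $\delta^{-1}{\bf 1}_{[s,s+\delta)}$ and let
$\delta\to0$. As in Section 3, the first term gives $-\partial_sB$ and the
variation of $B$ tends to zero. The variation of $\alpha_s$ is $\kappa_s$.
Hence
$$
-\partial_sB=\kappa_sB+\sigma(s),\qquad
\sigma(s)=Q_s(h_s)+\kappa_s\int_0^sQ_x(h_s)\,dx .
$$
The cases $s=\lambda$ and $s=0$ of the preceding relation give
$B(\lambda)=Q(\alpha_\lambda)/(1-\alpha_\lambda)$ and
$q=Q(h)+\alpha_0B(0)$. With $I(s)=\int_0^s\kappa_r\,dr$ we obtain
\begin{equation}
q(h,u)=Q(h)+\alpha_0\left(
\frac{e^{I(\lambda)}Q(\alpha_\lambda)}{1-\alpha_\lambda}
+\int_0^\lambda e^{I(s)}\sigma(s)\,ds\right).
\label{inf}
\end{equation}

\section{Conclusion}

The RNM is integrable without the limit $N\to\infty$ and without the
reduction to one threshold. Its joint distribution is given by (\ref{B}) and
(\ref{sol}), its stationary state by (\ref{Psi}) and (\ref{stat}), and its
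principal representation by (\ref{det}) and (\ref{diag}). All of them are
governed by the polynomials (\ref{Delta}). A finite ecosystem forgets its
initial state differently from an infinite one. The variables with
$\theta_l=0$ are lost at the first step, and no other variable is lost in
finite time.

The shift dynamics of \cite{P98} is not an artifact of random neighbors,
since it holds for the nearest neighbor model in every dimension. Nor is it a
sign of SOC, since it holds for every $\lambda$ and even for $K=1$, where the
species do not interact. Among the models considered here it occurs exactly
when the ecosystem is infinite.

For the LM the transformation (\ref{taylor}) is a convergent series, not a
closed formula, and it does not give the critical threshold or exponents. It
remains open whether an identity like (\ref{basic}) exists for a local
interaction.

\begin{thebibliography}{99}

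\bibitem{FT} L.D. Faddeev and L.A. Takhtajan,
{\it Hamiltonian Methods in the Theory of Solitons} (Springer, Berlin, 1987)

\bibitem{P98} Yu.M. Pis'mak, {\it Simple model of self-organized biological
evolution as a completely integrable dissipative system},
arXiv:cond-mat/9808324

\bibitem{FSB} H. Flyvbjerg, K. Sneppen and P. Bak,
{\it Phys. Rev. Lett.} {\bf 71} (1993) 4087

\bibitem{BS} P. Bak and K. Sneppen,
{\it Phys. Rev. Lett.} {\bf 71} (1993) 4083

\bibitem{dB} J. de Boer, B. Derrida, H. Flyvbjerg, A.D. Jackson and
T. Wettig, {\it Phys. Rev. Lett.} {\bf 73} (1994) 906

\bibitem{P95} Yu.M. Pis'mak, {\it J. Phys. A} {\bf 28} (1995) 3109

\bibitem{P97} Yu.M. Pis'mak, {\it Phys. Rev. E} {\bf 56} (1997) R1325;
arXiv:cond-mat/9609044

\bibitem{LP} G.L. Labzowsky and Yu.M. Pis'mak,
{\it Phys. Lett. A} {\bf 246} (1998) 377

\bibitem{GKW} M. Grinfeld, P.A. Knight and A.R. Wade,
{\it Rank-driven Markov processes}, arXiv:1106.4194

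\bibitem{Sch} E. Schlemm, arXiv:1207.0108; arXiv:1506.06238

\bibitem{ALS} T. Alberts, G.Y. Lee and M. Simper,
{\it Bak-Sneppen backwards}, arXiv:1510.04114

\bibitem{Hen} O. H\'enard, {\it Avalanche sharpness and the stationary state
of the Bak-Sneppen model on $\mathbb Z^d$}, arXiv:2611.21862

\bibitem{Hea} C.R. Heathcote, {\it Oper. Res.} {\bf 7} (1959) 670;
{\bf 8} (1960) 630

\bibitem{FS} M. Formentin and J.M. Swart,
{\it The limiting shape of a full mailbox}, arXiv:1511.04261

\bibitem{Hoe} W. Hoeffding, {\it Ann. Math. Statist.} {\bf 19} (1948) 293

\bibitem{Mas} S. Maslov, {\it Phys. Rev. Lett.} {\bf 77} (1996) 1182

\bibitem{PR} D. Przeworska-Rolewicz, {\it Algebraic Analysis}
(PWN, Warsaw, and Reidel, Dordrecht, 1988)

\bibitem{GK} F.R. Gantmacher and M.G. Krein, {\it Oscillation Matrices and
Kernels and Small Vibrations of Mechanical Systems}
(AMS Chelsea, Providence, 2002), Chapter II

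\end{thebibliography}
\end{document}
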